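\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}

\newcommand{\ba}{\backslash}
\newcommand{\fcl}{{\rm fcl}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\sloppy

\title{Certifying Non-representability Entry by Entry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geelen and Whittle showed that $O(n^2)$ rank evaluations can certify
that an $n$-element matroid has no representation over a given prime
field. A shorter derivation of this theorem from their results on
$k$-coherent matroids is given.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the following theorem of Geelen and
Whittle \cite{cert}. A \emph{$GF(q)$-certificate} for a matroid $M$ is a
family of subsets of $E(M)$ such that no $GF(q)$-representable matroid
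on $E(M)$ gives each of these subsets the rank that it has in $M$.

\begin{theorem}\label{main}
For a fixed prime $p$, every $n$-element matroid that is not
$GF(p)$-representable has a $GF(p)$-certificate consisting of
$O(n^2)$ sets.
\end{theorem}

We deduce this from Theorem~\ref{entries}, which holds over every finite
field and rests on one observation. Suppose that the submatrix obtained
by dropping a given row is known up to boundedly many possibilities, and
likewise for a given column. Only one entry lies in neither submatrix,
so there are boundedly many possibilities for the whole matrix. Each
wrong possibility is refuted by one rank evaluation. A matrix can
therefore be filled in at constant cost per entry, provided that the
minors met on the way have few representations.

The original proof has three ingredients. The first is the theory of
$k$-coherent matroids \cite{prime}, which supplies a chain of minors
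with few inequivalent representations. The second is the theorem of
Ben-David and Geelen \cite{nested} on nested separations in excluded
minors. The third is a procedure for moving up the chain, which locates
each new element by intersecting flats of a projective geometry. That
procedure needs Duke's theory of freedom to show that the intersection
is small, together with a further connectivity property that allows one
to switch between deletion and contraction.

Here the third ingredient is replaced by the observation above and one
elementary lemma on flowers. The case of the second that we need is
proved in a page, and a reader content to quote \cite{nested} may skip
that proof. We have not succeeded in removing the first ingredient. It
is quoted as Theorem~\ref{coherent}, it is by far the longest part of
either proof, and we neither reprove nor shorten it. What is simplified
is the whole of the passage from that theorem to Theorem~\ref{main}.

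Some background may be helpful. Seymour \cite{seymour} showed that
certifying \emph{representability} can take exponentially many rank
evaluations, even over $GF(2)$. For non-representability, Rota's
Conjecture would give certificates of bounded size. A proof of the
conjecture has been announced \cite{rota}, but as far as we know it has
not appeared in full, and we do not use it. The plan of carrying a short
list of representations up a chain of minors comes from \cite{gf5} and
\cite{cert}. Pasting together normalised matrices for two overlapping
minors is a familiar device in excluded-minor proofs; see, for example,
\cite{gerards}.

Notation follows Oxley \cite{oxley}. In particular,
$\sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y)$ and $\lambda(X)=\sqcap(X,E-X)$, and
disjoint sets $X$ and $Y$ are \emph{skew} if $\sqcap(X,Y)=0$.
Representations are \emph{equivalent} if they differ by row operations
and column scaling. Direct sums and $2$-sums preserve representability,
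so excluded minors for $GF(q)$-representability are $3$-connected.

\section{Nested $3$-separations in excluded minors}

The next lemma is a special case of the main theorem of \cite{nested},
where it is attributed to Oxley, Vertigan and Whittle. The proof is a
condensed form of the pigeonhole argument of \cite{nested}, from which
we also take the idea of using $M\ba e$ and $M/e$ together. We need
Tutte's Linking Theorem \cite[Theorem~8.5.2]{oxley}: for disjoint sets
$X$ and $Y$, there is a set $C$ avoiding both such that
$\sqcap_{M/C}(X,Y)=\min\{\lambda_M(Z):X\subseteq Z\subseteq E-Y\}$.

\begin{lemma}\label{nested}
For each prime power $q$ there is an integer $\nu$ such that no excluded
minor for $GF(q)$-representability has $3$-separations
$(A_1,B_1),\ldots,(A_\nu,B_\nu)$ with
$A_1\subsetneq\cdots\subsetneq A_\nu$.
\end{lemma}

\begin{proof}
Let $\nu=1+2^{2^{2(q+3)^2}}$ and suppose that $M$ is a counterexample.
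As $M$ is $3$-connected, there is a set $C\subseteq A_\nu-A_1$ with
$\sqcap_{M/C}(A_1,B_\nu)=2$. For $i\le j$, let
$C_{ij}=C\cap(A_j-A_i)$ and $M_{ij}=(M/C_{ij})|(A_i\cup B_j)$. Since
$M_{1\nu}$ is a minor of $M_{ij}$,
\[
2\le\lambda_{M_{ij}}(A_i)
=\sqcap(A_i,B_j\cup C_{ij})-\sqcap(A_i,C_{ij})
\le\sqcap(A_i,B_i)=2.
\]
Equality holds throughout. Hence $A_i$ is skew to $C_{ij}$ in $M$, and
is skew to what remains of $B_i$ in $M/(B_j\cup C_{ij})$. In particular,
$M_{ij}|A_i=M|A_i$.

Fix $e\in A_1$, and fix representations of $M\ba e$ and $M/e$. Given
$X\subseteq A_j$, work in the first if $e\notin X$ and in the second if
$e\in X$, and write $\spn{S}$ for the span of $S-\{e\}$. Define
\[
L_j(X)=\spn{X\cup C_{j\nu}}\cap\spn{B_\nu},
\qquad \ell_j(X)=(X\cap\{e\},L_j(X)).
\]
The space $\spn{A_\nu}\cap\spn{B_\nu}$ contains $L_j(X)$ and has
dimension at most $2$. So all the \emph{labels} $\ell_j(X)$ lie in one
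set of size at most $2(q+3)$. Note that
$\ell_i(X)=\ell_j(X\cup C_{ij})$ when $i\le j$ and $X\subseteq A_i$.

\begin{sublemma}\label{label}
For fixed $j$ and $Y\subseteq B_j$, the label $\ell_j(X)$ determines
$r(X\cup Y)-r(X)$.
\end{sublemma}

\begin{proof}[Subproof]
Let $W=\spn{A_j}\cap\spn{B_j}$. Two sets remain skew when an element of
one of them is deleted or contracted. Thus the two skewness statements
above, for the pair $(j,\nu)$, give
$\spn{A_j}\cap\spn{C_{j\nu}}=0$ and
$W\subseteq\spn{C_{j\nu}}+\spn{B_\nu}$. It follows that
\[
\spn{X}\cap\spn{B_j}=W\cap\bigl(\spn{C_{j\nu}}+L_j(X)\bigr).
\]
Indeed, a vector $x$ on the left is $c+b$ with $c\in\spn{C_{j\nu}}$ and
$b\in\spn{B_\nu}$, and then $b=x-c\in L_j(X)$. A vector $w$ on the right
is $x+c$ with $x\in\spn{X}$ and $c\in\spn{C_{j\nu}}$, and then
$c=w-x\in\spn{A_j}$, so $c=0$. Finally, the subspace on the left
determines
$r(X\cup Y)-r(X)=\dim\spn{Y}-\dim(\spn{X}\cap\spn{Y})$.
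\end{proof}

Fix a $2$-dimensional space $U$ over $GF(q)$. The \emph{profile} of a
representation of $M|A_i$, in a space containing $U$, is the set of all
pairs $(\ell_i(X),\,{\rm span}(X)\cap U)$ with $X\subseteq A_i$. There
are at most $2^{2(q+3)^2}$ possible profiles. By the choice of $\nu$,
there are indices $i<j$ such that exactly the same profiles occur for
$M|A_i$ as for $M|A_j$.

The proper minor $M_{ij}$ has a representation. In it, the spans of
$A_i$ and $B_j$ meet in a $2$-dimensional space, which we identify with
$U$. Replace the vectors of $A_i$ by a representation of $M|A_j$ with
the same profile, placed in a space that meets the span of $B_j$ in
exactly $U$.

Take $X\subseteq A_j$ and $Y\subseteq B_j$. Some $X'\subseteq A_i$ gives
the same pair in the old profile as $X$ gives in the new one. The spans
of $X$ and $X'$ then meet the span of $B_j$ in the same subspace, so
adjoining $Y$ raises their dimensions by the same amount. This amount is
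\[
r(X'\cup C_{ij}\cup Y)-r(X'\cup C_{ij}),
\]
which equals $r(X\cup Y)-r(X)$ by \ref{label}. As the span of $X$ has
dimension $r(X)$, the new vectors represent $M$, a contradiction.
\end{proof}

\section{Extending $k$-coherent matroids}

We recall some terminology from \cite{flowers} and \cite{prime}. Let $M$
be a $3$-connected matroid on $E$. The \emph{full closure} $\fcl(X)$ is
the smallest set containing $X$ that is closed in both $M$ and $M^*$. A
set $X$ is \emph{$3$-separating} if $\lambda(X)\le2$. Such a set is
\emph{sequential} if $\fcl(E-X)=E$, or, equivalently, if it has an
ordering whose initial segments are all $3$-separating. A $3$-separation
$(X,Y)$ is \emph{non-sequential} if neither side is sequential. Two
$3$-separations are \emph{equivalent} if they give the same unordered
pair $\{\fcl(X),\fcl(Y)\}$.

A \emph{flower} is a cyclically ordered partition of $E$ into
\emph{petals} of size at least $2$, such that each petal, and each union
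of two consecutive petals, is $3$-separating. Every \emph{arc}, by which
we mean a union of consecutive petals, is then $3$-separating. A flower
\emph{displays} the $3$-separations whose sides are unions of petals.
Its \emph{order} is the least number of petals in a flower that
displays, up to equivalence, the same non-sequential $3$-separations.

In a flower with at least five petals, the value of $\sqcap$ on two
distinct petals depends only on whether they are consecutive
\cite[Theorem~4.1]{flowers}. Such a flower is \emph{swirl-like} if this
value is $1$ for consecutive petals and $0$ otherwise. For $k\ge5$, a
matroid is \emph{$k$-coherent} if it is $3$-connected and has no
swirl-like flower of order at least $k$. This property is invariant
under duality. Wheels and whirls have it, since all their
$3$-separations are sequential.

The next theorem is the result that we take from Geelen and Whittle
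\cite{prime}. Part (i) is their Theorem~1.3, and part (ii) is the
wheels-and-whirls theorem of their Chapter~4.

\begin{theorem}\label{coherent}
Let $p$ be a prime and let $k\ge5$.
\begin{itemize}
\item[(i)] There is an integer $\gamma(k,p)$ such that every
$k$-coherent matroid has at most $\gamma(k,p)$ inequivalent
$GF(p)$-representations.
\item[(ii)] A nonempty $k$-coherent matroid $M$, other than a wheel or a
whirl, has an element $e$ such that $M\ba e$ or $M/e$ is $k$-coherent.
\end{itemize}
\end{theorem}

We also need to know that adding one element cannot do much harm. The
proof uses only standard uncrossing arguments.

\begin{lemma}\label{extend}
Let $k\ge5$ and $k'=2^{k+1}+2$. If $M$ is $3$-connected and $M\ba y$ or
$M/y$ is $k$-coherent, then $M$ is $k'$-coherent.
\end{lemma}

\begin{proof}
By duality, assume that $N=M\ba y$ is $k$-coherent. Let
$\Phi=(P_1,\ldots,P_m)$ be a swirl-like flower of $M$ with $m\ge k'$ and
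$y\in P_1$. We must show that its order is less than $k'$.

The partition $\Phi'=((P_1\cup P_2)-\{y\},P_3,\ldots,P_m)$ is a flower
of $N$. It is swirl-like, because $\sqcap(P_3,P_4)=1$ and
$\sqcap(P_3,P_5)=0$. Its order is therefore less than $k$, so it
displays fewer than $2^k$ inequivalent non-sequential $3$-separations.

\begin{sublemma}\label{arcs}
Any family of disjoint arcs in $P_3\cup\cdots\cup P_m$, none of which is
sequential in $M$, has fewer than $2^k$ members.
\end{sublemma}

\begin{proof}[Subproof]
Suppose that there are $2^k$ such arcs $I_a$. Since
$\fcl_N(S)\subseteq\fcl_M(S\cup\{y\})$ for all $S\subseteq E(N)$, none
of them is sequential in $N$. Thus, in $N$, no $I_a$ lies in the full
closure of a set disjoint from it. It follows that each
$(I_a,E(N)-I_a)$ is a non-sequential $3$-separation. No two of these are
equivalent: $\fcl_N(I_a)$ contains no other arc of the family, whereas
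for $b\ne a$ both sides of $(I_b,E(N)-I_b)$ contain one. As $\Phi'$
displays them all, we have a contradiction.
\end{proof}

Run through $P_3,\ldots,P_m$, repeatedly cutting off the shortest
initial arc that is not sequential in $M$ and separating its last petal
from the rest of it. By \ref{arcs}, fewer than $2^k$ arcs are cut off.
The resulting pieces, together with $P_1$, $P_2$ and any arc left over,
form a flower $\Psi$ with at most $2^{k+1}+1$ petals. Each petal of
$\Psi$ is either sequential or a petal of $\Phi$. Everything displayed
by $\Psi$ is displayed by $\Phi$. It remains to show that each
non-sequential $3$-separation $(X,Y)$ displayed by $\Phi$ is equivalent
to one displayed by $\Psi$.

Suppose that a petal $I$ of $\Psi$ meets both $X$ and $Y$. Then $I$ is
sequential and $|I|\ge4$. Order $I$ so that, for each $h$, its first $h$
elements form a $3$-separating set $Z_h$. By symmetry, assume that
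$|X\cap Z_3|\ge2$. For $h\ge3$ we have $\lambda(X\cap Z_h)\ge2$, so
$\lambda(X\cup Z_h)\le2$ by submodularity. Hence we can pass from
$(X,Y)$ to $(X\cup I,Y-I)$ through $3$-separating partitions, moving one
element at a time. Each such move from a non-sequential $3$-separation
keeps $\lambda$ equal to $2$. The element moved is thus in the closure
or coclosure of the rest of each side, and neither full closure changes.
So $(X\cup I,Y-I)$ is equivalent to $(X,Y)$, is displayed by $\Phi$, and
splits fewer petals of $\Psi$. Repeating this step completes the proof.
\end{proof}

\section{Building a certificate entry by entry}

\begin{theorem}\label{entries}
Let $q$ be a prime power and $s$ a positive integer. Let $M$ be an
$n$-element matroid that is not $GF(q)$-representable. Suppose that
there are connected matroids $N_0,\ldots,N_m=M$ such that
\begin{itemize}
\item[(i)] $1\le|E(N_0)|\le7$, and each $N_{i-1}$ is a minor of $N_i$
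with one or two fewer elements; and
\item[(ii)] each $N_i$, and each single-element extension or coextension
of $N_i$, has at most $s$ inequivalent $GF(q)$-representations.
\end{itemize}
Then $M$ has a $GF(q)$-certificate with at most
$s^3q^2n^2+(q^{16}+1)n+1$ members.
\end{theorem}

\begin{proof}
Let $E=E(M)$ and $E_i=E(N_i)$. Obtain each $N_{i-1}$ from $N_i$ by
contracting an independent set and deleting a coindependent set. The
contracted sets and a basis of $N_0$ together form a basis $B$ of $M$.
For $X\subseteq E$, let $M[X]$ be the minor on $X$ obtained by
contracting $B-X$ and deleting the other elements outside $X$. Then
$M[E_i]=N_i$.

A \emph{matrix on $X$} is a matrix $A$ over $GF(q)$ with rows indexed by
$X\cap B$ and columns by $X-B$. For $Z\subseteq X$, its submatrix on $Z$
is $A[Z]$. We say that $A$ \emph{represents} $M[X]$ if $[I\,|\,A]$ does.
This holds precisely when, for every square submatrix $A[Z]$,
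\begin{equation}\label{test}
A[Z]\text{ is nonsingular}\iff B\triangle Z\text{ is a basis of }M.
\end{equation}

We first remove the effect of scaling. Let $G$ be the bipartite graph on
$E$ in which $u\in B$ is adjacent to $v\in E-B$ when
$B\triangle\{u,v\}$ is a basis of $M$. Each $G[E_i]$ is connected,
because $N_i$ is. So we can order $E$ in such a way that each $E_i$ is
an initial segment and every element but the first has an earlier
neighbour. Joining every element but the first to its earliest neighbour
gives a spanning tree $T$ of $G$. Call a matrix \emph{normalised} if all
its entries that correspond to edges of $T$ equal $1$.

Consider a set $X=E_i\cup\{y\}$, where $y\in E$ may or may not lie in
$E_i$. By construction, $T[X]$ contains a spanning tree of each
component of $G[X]$. Thus two normalised matrices that represent $M[X]$
and differ only by row and column scaling are equal. So, by (ii), at
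most $s$ normalised matrices represent $M[X]$.

For each pair $(i,y)$, call a normalised matrix $A$ on
$X=E_i\cup\{y\}$ a \emph{candidate} if either $i=0$, or
$A[E_{i-1}\cup\{z\}]$ represents $M[E_{i-1}\cup\{z\}]$ for every
$z\in X-E_{i-1}$. If $i=0$, then $|X|\le8$ and there are at most
$q^{16}$ candidates. If $i>0$, then there are at most three elements
$z$, and at most $s$ choices for each of the corresponding submatrices.
These submatrices cover all but at most two entries of $A$. Hence there
are at most $s^3q^2$ candidates.

Let $\mathcal F$ consist of $E$, $B$, the sets $B\triangle\{u,v\}$ for
$uv\in E(T)$, and the following further sets. For each pair $(i,y)$ and
each candidate that does not represent $M[E_i\cup\{y\}]$, include one
set $B\triangle Z$ for which that candidate violates \eqref{test}. As
$m<n$, the family $\mathcal F$ satisfies the stated bound.

Suppose that a $GF(q)$-representable matroid $M'$ agrees with $M$ in
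rank on $\mathcal F$. Then $B$ is a basis of $M'$, and $M'$ is
represented by a matrix $A$ on $E$ whose entries on $T$ are nonzero.
After scaling, $A$ is normalised. We claim that $A[E_i\cup\{y\}]$
represents $M[E_i\cup\{y\}]$ for all $i$ and $y$. By induction on $i$,
this submatrix is a candidate. If it did not represent
$M[E_i\cup\{y\}]$, then the set chosen for it would be a basis of
exactly one of $M$ and $M'$, which is impossible. This proves the claim.
Taking $i=m$ shows that $A$ represents $M$, a contradiction.
\end{proof}

\section{Certificates over prime fields}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{main}]
Any matroid that is not $GF(p)$-representable has an excluded minor,
obtained by contracting a set $C$ and deleting some other elements. If
$\mathcal F$ is a certificate for that minor, then
$\{C\}\cup\{X\cup C:X\in\mathcal F\}$ is a certificate for the original
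matroid. So it suffices to consider an excluded minor $M$.

Take $\nu\ge2$ as in Lemma~\ref{nested} and let $k=\nu+3$. A flower
$(P_1,\ldots,P_t)$ gives $t-3$ nested $3$-separations, with sides
$P_1\cup\cdots\cup P_i$ for $2\le i\le t-2$. Hence $M$ has no flower
with $k$ or more petals, and so $M$ is $k$-coherent.

A $k$-coherent matroid with at least eight elements has a $k$-coherent
minor with one or two fewer elements. For a wheel or a whirl, take the
next smaller wheel or whirl, and otherwise apply
Theorem~\ref{coherent}(ii). Thus there are $k$-coherent matroids
$N_0,\ldots,N_m=M$ satisfying condition (i) of Theorem~\ref{entries}.

Let $k'=2^{k+1}+2$ and $s=\gamma(k',p)$. By
Theorem~\ref{coherent}(i), each $N_i$ has at most $s$ inequivalent
$GF(p)$-representations. Let $N$ be an extension or coextension of $N_i$
by an element $y$. If $N$ is $3$-connected, then it is $k'$-coherent by
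Lemma~\ref{extend}, so the same bound holds for $N$. If not, then $y$ is
a loop or a coloop, or $N$ is a parallel or series extension of $N_i$
\cite[Proposition~8.2.7]{oxley}. In these cases $N$ has no more
inequivalent representations than $N_i$. Condition (ii) therefore holds
too. Since $s$ depends only on $p$, Theorem~\ref{entries} provides a
certificate of size $O(n^2)$.
\end{proof}

\end{document}
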